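\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rcl}{R^{cl}}

\title{A short proof that $R^{cl}(\omega^2,3)=\omega^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mermelstein's theorem $\Rcl(\omega^2,3)=\omega^6$.
The only theorem it quotes is Ramsey's, which is applied once. The lower bound
comes from a graph that is triangle-free by an ultrametric inequality. The
method also gives $\Rcl(\omega^2,m)<\omega^\omega$ for every finite $m$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{closed copy} of an ordinal $\alpha$ is a set of ordinals that has order
type $\alpha$ and is closed in its supremum. For finite $m$, the \emph{closed
Ramsey number} $\Rcl(\alpha,m)$ is the least ordinal $\beta$ such that every
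graph on $\beta$ contains an independent closed copy of $\alpha$ or a clique of
size $m$.

Caicedo and Hilton \cite{CH} proved that $\Rcl(\omega^2,m)\le\omega^\omega$ for
all finite $m$, and their results give $\Rcl(\omega^2,3)\ge\omega^3$.
Mermelstein found the exact value for triangles.

\begin{theorem}[Mermelstein \cite{M20}]\label{main}
$\Rcl(\omega^2,3)=\omega^6$.
\end{theorem}

The proof in \cite{M20} is the only earlier one that we know of. Its upper bound
rests on the canonization theorem developed in Sections 2 and 3 of \cite{M19},
which is also the main tool for upper bounds in the later papers \cite{KS,DGKST}.
It then uses two more lemmas from \cite{M19}, a lemma on neighbourhoods of
cofinal sets, several further thinning arguments, and Specker's theorem
$\omega^2\to(\omega^2,3)^2$ \cite{Sp}. Its lower bound uses a graph defined from
a tree order and the coefficients of Cantor normal forms. Triangles are excluded
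by a case analysis.

\subsection*{What is new}
Sections \ref{model}--\ref{lower} give a complete proof of Theorem~\ref{main}
that uses none of these results. Both halves are simplified.
\begin{itemize}
\item For the upper bound, one application of Ramsey's theorem replaces the
canonization theorem and all the later thinning. Four obstructions, treated by a
single argument, each rule out at most one of five levels. On a remaining level
we write down the independent set explicitly.
\item For the lower bound, we define a graph from four nested transitive
relations. It is triangle-free because $a+b>\max(a,b)$ for positive $a,b$.
\end{itemize}
Section~\ref{extra}, which is not needed for Theorem~\ref{main}, recovers the
more general lower bound of \cite{M20}. It also improves the bound
$\Rcl(\omega^2,m)\le\omega^\omega$ to a finite power of $\omega$, which appears
to be new for $m\ge4$.

\subsection*{Borrowed ideas}
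Representing ordinal spaces by families of finite sets is standard; see
\cite{PU,OW}. Steps 1 and 3 of the upper bound adapt the classical proof of
Specker's theorem from Ramsey's theorem, which goes back to Haddad and Sabbagh
\cite{HS}. The common-neighbour argument in Step 2 is the idea behind
\cite[Lemma 4.3]{M19}. The plan of using one kind of edge for each level
difference $1,2,3,4$ in the lower bound comes from \cite{M20}.

\section{Ordinals as finite sets}\label{model}

Let $\N=\{1,2,\dots\}$, and let $V_n$ be the family of nonempty subsets of $\N$
with at most $n$ elements. List the elements of $s\in V_n$ as
$s_1<\dots<s_{|s|}$. Say that $t$ \emph{extends} $s$ if $|t|>|s|$ and $t_i=s_i$
for all $i\le|s|$. Order $V_n$ by comparing the $n$-tuples
$(s_1,\dots,s_{|s|},\infty,\dots,\infty)$ lexicographically. We write $\prec$ for
this order and use its order topology. Note that a set comes after its
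extensions.

Call $X\subseteq V_n$ \emph{rich} if infinitely many members of $X$ are limit
points of $X$.

\begin{lemma}\label{basic}
Let $s\in V_n$ and $X\subseteq V_n$.
\begin{enumerate}
\item[(a)] $V_n$ has order type $\omega^n$, and the sequence
$\{1\}\prec\{2\}\prec\cdots$ is cofinal in it.
\item[(b)] $s$ is a limit point of $X$ if and only if $X$ contains extensions $t$
of $s$ with $t_{|s|+1}$ arbitrarily large.
\item[(c)] $X$ contains a closed copy of $\omega^2$ if and only if $X$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for $n=1$. For $n>1$, the extensions of $\{a\}$ form an open
interval isomorphic to $V_{n-1}$, followed by $\{a\}$ itself. By induction, $V_n$
has type $(\omega^{n-1}+1)\cdot\omega=\omega^n$.

(b) The same induction shows that sets of size $n$ are isolated, and they have no
extensions in $V_n$. If $|s|<n$, the sets $s\cup\{c\}$ with $c>\max s$ increase
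to $s$. The points strictly between $s\cup\{c\}$ and $s$ are exactly the
extensions $t$ of $s$ with $t_{|s|+1}>c$.

(c) A set containing a closed copy of $\omega^2$ is clearly rich. Conversely, let
$h^0\prec h^1\prec\cdots$ be members of $X$ that are limit points of $X$. For each
$i\ge1$, choose an increasing $\omega$-sequence in $X$ above $h^{i-1}$ with
supremum $h^i$. These sequences and their suprema form a closed copy of
$\omega^2$.
\end{proof}

From now on we identify $\omega^n$ with $V_n$.

\section{The upper bound}\label{upper}

Suppose, for a contradiction, that $G$ is a triangle-free graph on $V_6$ with no
rich independent set.

\subsection*{Step 1: make adjacency depend only on the pattern}
Two pairs $(s,t)$ and $(s',t')$ have the same \emph{pattern} if some increasing
bijection $s\cup t\to s'\cup t'$ maps $s$ onto $s'$ and $t$ onto $t'$.

Colour each $12$-element set $F\subseteq\N$ by the graph that $G$ induces on
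$\{s\in V_6:s\subseteq F\}$, with the elements of $F$ relabelled $1,\dots,12$ in
increasing order. There are finitely many colours, so Ramsey's theorem gives an
infinite $M\subseteq\N$ whose $12$-element subsets all have the same colour. For
vertices $s,t\subseteq M$, the union $s\cup t$ is an initial segment of a
$12$-element subset of $M$. Hence their adjacency depends only on the pattern of
$(s,t)$.

By Lemma~\ref{basic}(b), the increasing bijection $\N\to M$ carries rich families
to rich families. Pulling $G$ back along it, we may assume that $M=\N$.

\subsection*{Step 2: choose a size}
Consider four \emph{positions} of a number $a$ relative to a set $t$ with
$|t|\ge2$:
\[
(1)\ \ a<t_1,\qquad (2)\ \ a=t_1,\qquad (3)\ \ t_1<a<t_2,\qquad (4)\ \ a>\max t.
\]
The position and the size $|t|$ together determine the pattern of $(\{a\},t)$.
Say that the position \emph{forbids} this size if pairs with this pattern are
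adjacent.

Each position forbids at most one of the five sizes $2,\dots,6$. Indeed, suppose
that position $p$ forbids two sizes $k<\ell$, and let
\[
Y=\{t\in V_6 : |t|\in\{k,\ell\},\ t_1=2,\ t_2\ge4\}.
\]
Any two members of $Y$ have a common neighbour: $\{p\}$ if $p\le3$, and $\{a\}$
for large $a$ if $p=4$. So $Y$ is independent. But $Y$ is also rich, since each
of its infinitely many members of size $k$ is a limit of members of size $\ell$.
This contradicts our assumption on $G$.

There are only four positions, so we can fix a size $\ell\in\{2,\dots,6\}$ that no
position forbids.

\subsection*{Step 3: write down a rich independent set}
Let $a_1,a_2,\dots$ be the sequence
\[
6,\quad 6,12,\quad 6,12,18,\quad\dots
\]
Every positive multiple of $6$ occurs infinitely often, and $a_j\le6j$. Put
\[
I_j=\{6j+1,\dots,6j+\ell-1\},\qquad x_j=\{a_j\}\cup I_j.
\]
Let $X$ consist of all the sets $\{a_j\}$ and $x_j$. By Lemma~\ref{basic}(b),
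each $\{a_j\}$ is a limit point of $X$, so $X$ is rich. We check that $X$ is
independent.

Two singletons are not adjacent, since otherwise $\{1\},\{2\},\{3\}$ would form a
triangle.

The interval $I_i$ contains no multiple of $6$, so every $a_j$ is in one of the
four positions relative to every $x_i$. Since $|x_i|=\ell$ is not forbidden,
$\{a_j\}$ and $x_i$ are not adjacent.

Finally, let $i<j$. The interval $I_j$ lies above all of $x_i\cup\{a_j\}$, so the
pattern of $(x_i,x_j)$ is determined by the position of $a_j$ relative to $x_i$.
According to that position, choose numbers $a,b,c$ and $(\ell-1)$-element sets
$A,B,C$ arranged as follows, where an inequality involving a set applies to all
its elements:
\[
\begin{array}{ll}
(1)\quad c<b<a<A<B<C,\qquad & (2)\quad a=b=c<A<B<C,\\[2pt]
(3)\quad a<b<c<A<B<C,\qquad & (4)\quad a<A<b<B<c<C.
\end{array}
\]
Any two of $\{a\}\cup A$, $\{b\}\cup B$, $\{c\}\cup C$, taken in this order, have
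the same pattern as $(x_i,x_j)$. These three sets do not form a triangle, so
$x_i$ and $x_j$ are not adjacent.

Thus $X$ is rich and independent, a contradiction. By Lemma~\ref{basic}(c),
$\Rcl(\omega^2,3)\le\omega^6$.

\section{The lower bound}\label{lower}

For $s,t\in V_n$ with $|s|<|t|$, consider four relations:
\[
\begin{array}{ll}
P_1(s,t):& s_i=t_i\ \text{ for all } i\le|s|,\\
P_2(s,t):& s_i\le t_i\ \text{ for all } i\le|s|,\\
P_3(s,t):& \max s\le\max t,\\
P_4(s,t):& \text{always true}.
\end{array}
\]
Let $\rho(s,t)$ be the least $d$ such that $P_d(s,t)$ holds. Each relation is
transitive and implies the later ones, so
\begin{equation}\label{ultra}
\rho(s,u)\le\max\{\rho(s,t),\rho(t,u)\}\qquad\text{whenever }|s|<|t|<|u|.
\tag{$*$}
\end{equation}
Define a graph $\Gamma_n$ on $V_n$ by joining $s$ and $t$, where $|s|<|t|$,
exactly when
\[
\rho(s,t)=|t|-|s|.
\]
Sets of equal size are not joined. A triangle $s,t,u$ with $|s|<|t|<|u|$ would
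give $\rho(s,u)=\rho(s,t)+\rho(t,u)$, contradicting \eqref{ultra}. So $\Gamma_n$
is triangle-free.

\begin{lemma}\label{gap}
Let $X$ be independent in $\Gamma_n$, and write $X_k=\{s\in X:|s|=k\}$. If
$1\le d\le4$, then only finitely many members of $X_k$ are limit points of
$X_{k+d}$.
\end{lemma}

\begin{proof}
Suppose that the set $H$ of such members is infinite. Every infinite sequence in
$\N$ has an infinite nondecreasing subsequence. Applying this to each of the $k$
coordinates in turn gives distinct $g,h\in H$ with $g_i\le h_i$ for all $i\le k$.
Using Lemma~\ref{basic}(b), choose $s\in H$ and $t\in X_{k+d}$ as follows.
\begin{itemize}
\item If $d=1$, let $s=g$ and let $t$ extend $g$.
\item If $d=2$, let $s=g$ and let $t$ extend $h$.
\item If $d=3$, let $s=h$ and let $t$ extend $g$, with $\max t>\max h$.
\item If $d=4$, let $t$ extend $g$, and take $s$ in the infinite set $H$ with
$\max s>\max t$.
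\end{itemize}
In each case $P_d(s,t)$ holds and, if $d>1$, $P_{d-1}(s,t)$ fails. So
$\rho(s,t)=d=|t|-|s|$. Thus $s$ and $t$ are adjacent, a contradiction.
\end{proof}

Let $\delta<\omega^6$, and let $X\subseteq\delta$ be independent in $\Gamma_6$.
By Lemma~\ref{basic}(a), $X_1$ is finite. If $k\ge2$ and $s\in X_k$ is a limit
point of $X$, then by Lemma~\ref{basic}(b) it is a limit point of some $X_{k+d}$
with $1\le d\le6-k\le4$. By Lemma~\ref{gap} there are only finitely many such
$s$. Hence $X$ is not rich.

The restriction of $\Gamma_6$ to $\delta$ therefore has no triangle and no
independent closed copy of $\omega^2$. This proves
$\Rcl(\omega^2,3)\ge\omega^6$ and completes the proof of Theorem~\ref{main}.
\qed

\section{Two by-products}\label{extra}

The first is Mermelstein's general lower bound. For large $k$, a stronger one is
proved in \cite{DGKST}.

\begin{proposition}[\cite{M20}]
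$\Rcl(\omega^{k+1},3)\ge\omega^{5k+1}$ for every finite $k$.
\end{proposition}

\begin{proof}
Let $n=5k+1$, and suppose that $X$ is a bounded independent closed copy of
$\omega^{k+1}$ in $\Gamma_n$. Every nonempty final segment of $X$ is another such
copy. So we may assume that $X$ contains no singleton and none of the finitely
many limit points described in Lemma~\ref{gap}.

Let $X^{(j)}$ be the $j$th Cantor--Bendixson derivative of the space $X$. Each
$s\in X^{(j+1)}$ is a limit of members of $X^{(j)}$ of a single size, and this
size must be at least $|s|+5$. By induction, the members of $X^{(j)}$ have size
at most $n-5j$. Since $X^{(k)}$ is nonempty, $X$ contains a singleton, a
contradiction.
\end{proof}

\begin{proposition}
For $2\le m<\omega$ we have $\Rcl(\omega^2,m)\le\omega^{r_m}$, where
$r_m=(4^{m-1}+2)/3$.
\end{proposition}

\begin{proof}
The case $m=2$ is trivial. Assume the result for $m$, and put $r=r_m$ and
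$n=4r-2=r_{m+1}$. Suppose that $G$ is a $K_{m+1}$-free graph on $V_n$ with no
rich independent set. We follow Section~\ref{upper}. Step 1 applies with $2n$ in
place of $12$.

In Step 2, suppose that one position forbids $r$ sizes $\ell_1<\dots<\ell_r$ in
$\{2,\dots,n\}$. Let $Y$ consist of all $t$ of these sizes with $t_1=2$ and
$t_2\ge4$. Any finitely many members of $Y$ have a common neighbour, so $Y$ is
$K_m$-free. Put $\ell_0=1$, and map $s\in V_r$ to
$\{2\}\cup J_1\cup\dots\cup J_{|s|}$, where $J_i$ consists of the
$\ell_i-\ell_{i-1}$ consecutive integers starting at $ns_i$. This is an injection
$V_r\to Y$, and it carries rich sets to rich sets by Lemma~\ref{basic}(b). The
induction hypothesis, applied to the pulled-back graph, gives a rich independent
subset of $Y$, a contradiction.

So at most $4(r-1)=n-2$ of the $n-1$ sizes $2,\dots,n$ are forbidden. Apply Step 3
to a remaining size, with $n$ in place of $6$. An edge between singletons would
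make all singletons adjacent, and each of the four displayed arrangements extends
from three sets to $m+1$ sets. So any edge in $X$ would give a $K_{m+1}$. Hence
$X$ is rich and independent, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CH} A.~E. Caicedo and J.~Hilton, \emph{Topological Ramsey numbers and
countable ordinals}, Foundations of Mathematics, Contemp. Math. 690, Amer. Math.
Soc., 2017, 87--120.

\bibitem{DGKST} N.~Duman, \"O.~G\"on\"ul, B.~Kaya, J.~Saxena and Y.~Tamer,
\emph{On closed Ramsey numbers of small countable ordinals}, arXiv:2604.23433
(2026).

\bibitem{HS} L.~Haddad and G.~Sabbagh, \emph{Sur une extension des nombres de
Ramsey aux ordinaux}, C. R. Acad. Sci. Paris S\'er. A-B 268 (1969), A1165--A1167.

\bibitem{KS} B.~Kaya and I.~Sa\u{g}lam, \emph{On the closed Ramsey numbers
$R^{cl}(\omega+n,3)$}, arXiv:2005.09519 (2020).

\bibitem{M19} O.~Mermelstein, \emph{Calculating the closed ordinal Ramsey number
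$R^{cl}(\omega\cdot2,3)$}, Israel J. Math. 230 (2019), 387--407;
arXiv:1702.03878.

\bibitem{M20} O.~Mermelstein, \emph{The closed ordinal Ramsey number
$R^{cl}(\omega^2,3)=\omega^6$}, Proc. Amer. Math. Soc. 148 (2020), 413--419;
arXiv:1901.00087.

\bibitem{OW} D.~Ojeda-Aristizabal and W.~Weiss, \emph{Topological partition
relations for countable ordinals}, Fund. Math. 244 (2019), 147--166.

\bibitem{PU} C.~Pi\~na and C.~Uzc\'ategui, \emph{On topological properties of
families of finite sets}, arXiv:1104.3930 (2011).

\bibitem{Sp} E.~Specker, \emph{Teilmengen von Mengen mit Relationen}, Comment.
Math. Helv. 31 (1957), 302--314.

\end{thebibliography}

\end{document}
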